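\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts,times}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\COV}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Wass}{\mathrm{W}_1}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\Id}{\mathbf{I}_n}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{How well do semi-log-concave measures on the Boolean hypercube concentrate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

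\begin{document}
\maketitle

\begin{abstract}
A measure $\nu$ on $\{-1,1\}^n$ is $\beta$-semi-log-concave if each of its exponential tilts has covariance at most $\beta\Id$. Eldan and Shamir proved that Hamming-Lipschitz functions then have variance at most $C\beta n^{2-c/\beta}$. We prove the transport-entropy inequality $\Wass(\mu,\nu)\le 6n(\KL(\mu\|\nu)/n)^{1/(\beta+1)}$. It gives the variance bound $72\,n^{2-2/(\beta+1)}$, and shows that a deviation of $\eps n$ has probability at most $\exp(-(\eps/6)^{\beta+1}n)$. For Rayleigh measures we obtain variance $O(n^{4/3})$. We also show that the bound $O_\beta(n)$, which the Euclidean analogy suggests, is false: for large $\beta$ the variance can be as large as $n^{2-C\log\log\beta/\log\beta}$. Thus no exponent smaller than $2$ is valid for all $\beta$.
\end{abstract}

\section{Introduction}
Under a uniformly log-concave measure on $\RR^n$, Lipschitz functions are as concentrated as they are under a Gaussian. Eldan and Shamir \cite{ES} proposed a counterpart of this convexity assumption on the discrete cube $\DC:=\{-1,1\}^n$. The purpose of this paper is to find out how much concentration their assumption provides.

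We call $\varphi:\DC\to\RR$ \emph{$1$-Lipschitz} if $|\varphi(x)-\varphi(y)|\le\|x-y\|_1$ for all $x,y\in\DC$. For a probability measure $\nu$ on $\DC$ and $w\in\RR^n$, write
$$
\mathcal L[\nu](w):=\log\int e^{\langle w,x\rangle}d\nu(x),\qquad
d\tau_w\nu(x):=e^{\langle w,x\rangle-\mathcal L[\nu](w)}d\nu(x).
$$
The measure $\tau_w\nu$ is called a \emph{tilt} of $\nu$. Its covariance matrix is $\nabla^2\mathcal L[\nu](w)$.

\begin{definition}[\cite{ES}]
The measure $\nu$ is \emph{$\beta$-semi-log-concave} if
\begin{equation}\label{eq:slc}
\COV(\tau_w\nu)\preceq\beta\Id,\qquad\forall w\in\RR^n.
\end{equation}
\end{definition}

Only point masses satisfy \eqref{eq:slc} with $\beta<1$, so we assume $\beta\ge1$ throughout. The main theorem of \cite{ES} states that \eqref{eq:slc} implies
\begin{equation}\label{eq:ES}
\Var_\nu[\varphi]\le C\beta n^{2-c/\beta}
\end{equation}
for every $1$-Lipschitz $\varphi$. The proof given there yields $c=1/17$.

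Our first result improves the exponent, removes the factor $\beta$, and controls the whole tail. Let $\KL(\mu\|\nu):=\int\log\frac{d\mu}{d\nu}d\mu$, and let $\Wass(\mu,\nu)$ be the supremum of $\int\varphi\,d\mu-\int\varphi\,d\nu$ over $1$-Lipschitz functions $\varphi$.

\begin{theorem}\label{thm:main}
Let $\nu$ be a $\beta$-semi-log-concave probability measure on $\DC$. Every probability measure $\mu\ll\nu$ satisfies
\begin{equation}\label{eq:transport}
\Wass(\mu,\nu)\le 6n\left(\frac{\KL(\mu\|\nu)}{n}\right)^{\frac1{\beta+1}}.
\end{equation}
Consequently, for every $1$-Lipschitz $\varphi$ and every $t>0$,
\begin{equation}\label{eq:tail}
\nu\bigl(\varphi\ge\EE_\nu\varphi+t\bigr)\le\exp\left(-n\Bigl(\frac{t}{6n}\Bigr)^{\beta+1}\right)
\qquad\mbox{and}\qquad
\Var_\nu[\varphi]\le72\,n^{2-\frac{2}{\beta+1}}.
\end{equation}
\end{theorem}

At $\beta=1$ these are the sharp bounds for product measures, up to the numerical constants. For every fixed $\beta$, a deviation of order $n$ has probability exponentially small in $n$, whereas \eqref{eq:ES} only gives a small negative power of $n$.

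\subsection{A lower bound on the variance}
By analogy with $\RR^n$, one would hope that the loss in the exponent is an artifact of the proof, and that \eqref{eq:slc} implies $\Var_\nu[\varphi]\le C_\beta n$. Our second result refutes this. It does so even under the condition
\begin{equation}\label{eq:slc2}
\COV(\tau_w\nu)\preceq\beta\,\diag\bigl(\COV(\tau_w\nu)\bigr),\qquad\forall w\in\RR^n,
\end{equation}
which also appears in \cite{ES} and is stronger than \eqref{eq:slc}.

\begin{theorem}\label{thm:lower}
There are universal constants $C,\beta_0$ such that the following holds for every $\beta\ge\beta_0$ and every $n\ge n_0(\beta)$. There exist a probability measure $\nu$ on $\DC$ satisfying \eqref{eq:slc2} and a $1$-Lipschitz function $\varphi$ such that
$$
\Var_\nu[\varphi]\ge n^{2-C\frac{\log\log\beta}{\log\beta}}.
$$
Moreover, $\nu(\{x\})\le1.1\,\nu(\{x'\})$ whenever $x$ and $x'$ differ in one coordinate.
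\end{theorem}

Let $\alpha(\beta)$ be the infimum of the exponents $\alpha$ for which \eqref{eq:slc} implies $\Var_\nu[\varphi]=O_\beta(n^\alpha)$. For large $\beta$, the two theorems give
$$
2-C\frac{\log\log\beta}{\log\beta}\le\alpha(\beta)\le2-\frac2{\beta+1}.
$$
So $\alpha(\beta)<2$ for every $\beta$, and $\alpha(\beta)\to2$ as $\beta\to\infty$. We have not determined the rate of this convergence. We also do not know the smallest $\beta$ beyond which $\alpha(\beta)>1$.

\begin{remark}
Condition \eqref{eq:slc2} is known as spectral independence under all external fields. For spin systems of bounded degree with marginals bounded below, spectral independence implies that the Glauber dynamics mixes in $O(n\log n)$ steps \cite{CLV}. Theorem \ref{thm:lower} shows that this fails for general measures. The Dirichlet form of a $1$-Lipschitz function for the discrete-time dynamics is at most $2$. Hence, given $\eps>0$ and $\beta$ large enough, our measures have relaxation time at least $n^{2-\eps}$, although all their conditional marginals lie in $[0.47,0.53]$.
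\end{remark}

\subsection{An application: Rayleigh measures}
A random vector $X\in\{0,1\}^n$ has the \emph{Rayleigh} property \cite{Wagner} if distinct coordinates are non-positively correlated under every tilt of its law. Sub-Gaussian concentration of Lipschitz functions is known under the strong Rayleigh property \cite{PP} and under negative regression \cite{GV}, and hence for Rayleigh measures with $\sum_iX_i$ constant. For general Rayleigh measures, the best bound we know of is the variance estimate of \cite{ES}, whose proof gives the exponent $2-\frac1{34}$.

\begin{corollary}\label{cor:rayleigh}
Suppose that $X$ has the Rayleigh property, and that $\varphi:\{0,1\}^n\to\RR$ changes by at most $1$ when one coordinate is flipped. Then for all $t>0$,
$$
\PP\bigl(\varphi(X)\ge\EE\varphi(X)+t\bigr)\le\exp\Bigl(-\frac{t^3}{27n^2}\Bigr)
\qquad\mbox{and}\qquad
\Var[\varphi(X)]\le18\,n^{4/3}.
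$$
\end{corollary}

\begin{proof}
As observed in \cite{ES}, the law $\nu$ of $(2X_i-1)_{i\le n}$ is $2$-semi-log-concave. Indeed, the matrix $M=\COV(\tau_w\nu)$ is positive semi-definite, with diagonal entries at most $1$ and non-positive entries elsewhere. Splitting $v=v_+-v_-$ into positive and negative parts gives
$$
\langle v,Mv\rangle\le2\langle v_+,Mv_+\rangle+2\langle v_-,Mv_-\rangle\le2|v|^2.
$$
Now apply Theorem \ref{thm:main} to $2\varphi$, which is $1$-Lipschitz as a function on $\DC$.
\end{proof}

Our counterexamples require a large $\beta$, so they do not decide whether Rayleigh measures satisfy a linear variance bound.

\subsection{Relation to earlier work}
The idea of running two coupled localization processes until few coordinates remain undecided comes from \cite{ES}. There the processes are driven by Brownian motions coupled by reflection, and one follows the Euclidean distance between two tilting vectors. Couplings of stochastic localizations also appear in \cite{KL,AXY}. Our proof differs from \cite{ES} in two ways. We follow the relative entropy of the two measures, so that only one of them has to be semi-log-concave. We also replace the diffusion by jumps, whose direction and rate depend on both measures. The jumps resemble those of the field dynamics \cite{CFYZ} and of the negative-fields localization of Chen and Eldan \cite{CE}. The passage from a transport-entropy inequality to tail bounds is due to Marton \cite{Marton}.

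It is known that \eqref{eq:slc} bounds the distance between the \emph{means} of $\mu$ and $\nu$ in terms of $\KL(\mu\|\nu)$. This property is called entropic stability in \cite{CE}, and is closely related to the entropic independence of \cite{AJKPV}. Chen and Eldan describe it as a weak form of a transport-entropy inequality. Theorem \ref{thm:main} says that when it holds for all tilts, it implies a genuine transport-entropy inequality with a smaller exponent. Theorem \ref{thm:lower} says that some loss in the exponent is necessary.

Under the stronger condition \eqref{eq:slc2} with $\beta<2$, the local-to-global method of \cite{AL,ALO} gives the variance bound $O_\beta(n^\beta)$. Our exponent $2\beta/(\beta+1)$ is smaller for every $\beta>1$.

The measures of Theorem \ref{thm:lower} are mixtures, over one real parameter, of measures with independent blocks. We control their covariance through the log-concavity of the law of that parameter, as is done with the Hubbard--Stratonovich transform in \cite{BB}.

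\section{Preliminaries and a stochastic construction}
Let $\mathcal S_\beta$ be the set of $\beta$-semi-log-concave probability measures on $\DC$, and write $a(\mu):=\int x\,d\mu(x)$.

\subsection{Two basic facts}
\begin{fact}\label{fact:closed}
If $\nu\in\mathcal S_\beta$, then every tilt of $\nu$ is in $\mathcal S_\beta$. So is $\nu(\,\cdot\,|\,x_i=s)$, whenever $\nu(x_i=s)>0$.
\end{fact}
\begin{proof}
The first claim follows from $\tau_v\tau_w\nu=\tau_{v+w}\nu$. The conditional measure is the limit of $\tau_{tse_i}\nu$ as $t\to\infty$. The set $\mathcal S_\beta$ is closed, because $\COV(\tau_w\nu)$ is continuous in $\nu$ for each $w$.
\end{proof}

The next fact is the entropic stability estimate mentioned above (see \cite{CE}).

\begin{fact}\label{fact:stability}
If $\nu\in\mathcal S_\beta$ and $\mu\ll\nu$, then $|a(\mu)-a(\nu)|^2\le2\beta\,\KL(\mu\|\nu)$.
\end{fact}
\begin{proof}
By Taylor's theorem, $\mathcal L[\nu](w)\le\langle w,a(\nu)\rangle+\beta|w|^2/2$. Hence
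$$
0\le\KL(\mu\|\tau_w\nu)=\KL(\mu\|\nu)-\langle w,a(\mu)\rangle+\mathcal L[\nu](w)
\le\KL(\mu\|\nu)-\langle w,a(\mu)-a(\nu)\rangle+\tfrac\beta2|w|^2.
$$
Take $w=(a(\mu)-a(\nu))/\beta$.
\end{proof}

\subsection{Splitting a pair of measures}
We would like to fix a coordinate to the same value in two measures at once. The next lemma does this with a small probability, at a cost in relative entropy that is quadratic in the difference of the marginals.

\begin{lemma}\label{lem:split}
Let $\nu\in\mathcal S_\beta$, $\mu\ll\nu$, $i\in[n]$ and $0<\eta\le1/8$. Put $\Delta:=a(\mu)-a(\nu)$. There are a sign $s$, a number $h\in(0,1)$ and decompositions into probability measures
$$
\mu=h\mu^1+(1-h)\mu^0,\qquad\nu=h\nu^1+(1-h)\nu^0
$$
with the following properties.
\begin{enumerate}
\item For $j=0,1$ we have $\nu^j\in\mathcal S_\beta$ and $\mu^j\ll\nu^j$. Both $\mu^1$ and $\nu^1$ are supported on $\{x_i=s\}$.
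\item $h\ge\eta(1-|\Delta_i|)$.
\item $\displaystyle h\,\KL(\mu^1\|\nu^1)+(1-h)\KL(\mu^0\|\nu^0)\le\KL(\mu\|\nu)+\frac{\eta\,\Delta_i^2}{2(1-4\eta)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ so that $P:=\mu(x_i=s)$ and $Q:=\nu(x_i=s)$ satisfy $P+Q\ge1$. Let $p:=\min(P,Q)$. Then $p>0$, since otherwise $\mu$ and $\nu$ would be mutually singular. Set
$$
h:=4\eta p^2\le4\eta p\le p/2.
$$
Since $|P-Q|=|\Delta_i|/2$, we have $2p\ge1-|\Delta_i|/2\ge0$. Squaring gives part 2.

Let $\mu^1$ and $\nu^1$ be the measures $\mu$ and $\nu$ conditioned on $\{x_i=s\}$, and let the two decompositions define $\mu^0$ and $\nu^0$. The measure $\nu^0$ is obtained from $\nu$ by multiplying its restriction to $\{x_i=s\}$ by $1-h/Q>0$ and normalizing. It is therefore a tilt of $\nu$, and part 1 follows from Fact \ref{fact:closed}.

For part 3, compare the two sides point by point. Outside $\{x_i=s\}$ we have $(1-h)\mu^0=\mu$ and $(1-h)\nu^0=\nu$, so these points contribute equally to the left-hand side and to $\KL(\mu\|\nu)$. On $\{x_i=s\}$ we have $(1-h)\mu^0=(P-h)\mu^1$ and $(1-h)\nu^0=(Q-h)\nu^1$. With
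$$
g(t):=(P-t)\log\frac{P-t}{Q-t},
$$
this set contributes $P\,\KL(\mu^1\|\nu^1)+g(h)$ to the left-hand side, and $P\,\KL(\mu^1\|\nu^1)+g(0)$ to $\KL(\mu\|\nu)$. For $0\le t\le h$, Taylor's theorem for the logarithm gives
$$
g'(t)=\frac{P-Q}{Q-t}-\log\frac{P-t}{Q-t}\le\frac{(P-Q)^2}{2(p-t)^2}\le\frac{\Delta_i^2}{8p^2(1-4\eta)^2}.
$$
Multiplying by $h=4\eta p^2$ gives the required bound on $g(h)-g(0)$.
\end{proof}

\subsection{The coupled localization}\label{sec:process}
Fix $\nu\in\mathcal S_\beta$, $\mu\ll\nu$ and $0<\eta\le1/8$. We define a process $(\mu_t,\nu_t,F_t)$, $t=0,1,2,\dots$, starting from $(\mu,\nu,[n])$. At each step, pick $i\in[n]$ uniformly at random. If $i\notin F_t$, leave the state unchanged. If $i\in F_t$, apply Lemma \ref{lem:split} to $\mu_t,\nu_t$ and $i$, and put
$$
(\mu_{t+1},\nu_{t+1},F_{t+1}):=
\begin{cases}
(\mu_t^1,\nu_t^1,F_t\setminus\{i\})&\mbox{with probability }h,\\
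(\mu_t^0,\nu_t^0,F_t)&\mbox{with probability }1-h.
\end{cases}
$$
By induction, $\nu_t\in\mathcal S_\beta$ and $\mu_t\ll\nu_t$. Also, $\mu_t$ and $\nu_t$ are supported on a common subcube whose free coordinates are $F_t$. Both $\mu_t$ and $\nu_t$ are martingales.

\begin{proposition}\label{prop:recursion}
Let $\eps:=\eta/n$ and $\beta_\eta:=\beta/(1-4\eta)^2$. The quantities $k_t:=\EE\,\KL(\mu_t\|\nu_t)$ and $u_t:=\EE|F_t|$ satisfy
\begin{align}
\Wass(\mu,\nu)&\le2u_t,\label{eq:Wu}\\
k_{t+1}&\le(1+\eps\beta_\eta)k_t,\label{eq:k}\\
u_{t+1}&\le(1-\eps)u_t+\eps\sqrt{2\beta u_tk_t}.\label{eq:u}
\end{align}
\end{proposition}

\begin{proof}
A $1$-Lipschitz function $\varphi$ varies by at most $2|F_t|$ on the common subcube. By the martingale property,
$$
\int\varphi\,d\mu-\int\varphi\,d\nu=\EE\left[\int\varphi\,d\mu_t-\int\varphi\,d\nu_t\right]\le2u_t.
$$
Next, condition on the state at time $t$ and let $\Delta:=a(\mu_t)-a(\nu_t)$. Fact \ref{fact:stability} gives $|\Delta|^2\le2\beta\,\KL(\mu_t\|\nu_t)$. By part 3 of Lemma \ref{lem:split}, the expected increment of the relative entropy is at most
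$$
\frac{\eps|\Delta|^2}{2(1-4\eta)^2}\le\eps\beta_\eta\KL(\mu_t\|\nu_t),
$$
which proves \eqref{eq:k}. By part 2, the expected decrease of $|F_t|$ is at least
$$
\eps\sum_{i\in F_t}(1-|\Delta_i|)\ge\eps|F_t|-\eps\sqrt{2\beta|F_t|\,\KL(\mu_t\|\nu_t)}.
$$
Taking expectations and using the Cauchy--Schwarz inequality proves \eqref{eq:u}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Write $K:=\KL(\mu\|\nu)$. Since $\Wass\le2n$ always holds, and $K=0$ forces $\mu=\nu$, we may assume that $0<K<n$. Run the process of Section \ref{sec:process}. By \eqref{eq:k} we have $k_t\le Ke^{\eps\beta_\eta t}$. Completing the square in \eqref{eq:u} gives
$$
\sqrt{u_{t+1}}\le\sqrt{(1-\eps)u_t}+\eps\sqrt{\frac{\beta k_t}{2(1-\eps)}}.
$$
Iterating, we obtain
$$
\sqrt{u_t}\le e^{-\eps t/2}\sqrt n+\sqrt{\frac{\beta K}{2(1-\eps)}}\;\eps\sum_{j=0}^{t-1}e^{-\eps(t-1-j)/2}e^{\eps\beta_\eta j/2}.
$$
Fix $T>0$, take $t=\lfloor T/\eps\rfloor$, and let $\eta\to0$. The Riemann sum converges, and \eqref{eq:Wu} yields
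\begin{align*}
\sqrt{\Wass(\mu,\nu)/2}&\le e^{-T/2}\sqrt n+\sqrt{\frac{\beta K}{2}}\int_0^Te^{-(T-s)/2}e^{\beta s/2}ds\\
&\le\sqrt{ne^{-T}}+\frac{\sqrt{2\beta}}{\beta+1}\sqrt{Ke^{\beta T}}.
\end{align*}
Choose $T=\frac1{\beta+1}\log\frac nK$, so that $ne^{-T}=Ke^{\beta T}=n(K/n)^{1/(\beta+1)}$. Since $\sqrt{2\beta}/(\beta+1)\le1/\sqrt2$ and $2(1+1/\sqrt2)^2<6$, this proves \eqref{eq:transport}.

For the tail bound, suppose that the event $E:=\{\varphi\ge\EE_\nu\varphi+t\}$ has positive measure, and take $\mu=\nu(\,\cdot\,|E)$. Then $\Wass(\mu,\nu)\ge t$ and $\KL(\mu\|\nu)=-\log\nu(E)$. So \eqref{eq:transport} gives
$$
\nu(E)\le e^{-(t/t_0)^{\beta+1}},\qquad t_0:=6n^{\beta/(\beta+1)}.
$$
The same bound applies to $-\varphi$, and therefore
$$
\Var_\nu[\varphi]\le\int_0^\infty4t\,e^{-(t/t_0)^{\beta+1}}dt=2t_0^2\,\Gamma\Bigl(1+\frac2{\beta+1}\Bigr)\le2t_0^2.
$$
This completes the proof. \qed

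\section{Proof of Theorem \ref{thm:lower}}
We first describe the idea. The coordinates are divided into $N$ blocks of size $k$, which are independent given a hidden parameter $\theta$. The parameter changes by a constant factor the probability that the coordinates of a block sum to zero. The number of such blocks will therefore have variance of order $N^2/k$, and we want to take $N$ to be a large power of $k$.

The danger is that some tilt makes the mean of a block sensitive to $\theta$ while leaving $\theta$ uncertain, which would create a large covariance. To prevent this we let $\theta$ act on a sequence of nested scales. A tilt can detect one scale only after it has resolved the previous one, and by then it has narrowed the law of $\theta$ enough to compensate.

Throughout this section we fix integers $A\ge10$ and $r\ge2$, and set
$$
G:=2^A,\qquad B:=2\cdot10^5A,\qquad k:=4B^{2r},\qquad N:=G^{2r-2}.
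$$

\subsection{An oscillating bump}
For $y\in\{-1,1\}^k$, let $S=S(y):=\sum_iy_i$. For $m\in(-1,1)^k$, let $P_m$ be the product measure on $\{-1,1\}^k$ with mean $m$. We write $\EE_m$, $\Var_m$ and $\COV_m$ for the corresponding moments, and put
$$
\sigma^2:=\Var_m[S]=\sum_i(1-m_i^2),\qquad\rho:=(\EE_mS^2)^{1/2}.
$$
For $v\in\RR^k$ and $F:\{-1,1\}^k\to\RR$, define
$$
|v|_m^2:=\sum_i(1-m_i^2)v_i^2,\qquad
D_m(F):=\left(\sum_i\frac{\COV_m(F,y_i)^2}{1-m_i^2}\right)^{1/2}.
$$
Then $D_m$ is a seminorm. The Bessel and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:bessel}
D_m(F)^2\le\Var_m[F],\qquad|\COV_m(F,\langle v,y\rangle)|\le D_m(F)\,|v|_m.
\end{equation}

Our building block is the function
$$
\psi(x):=\cos(2x)\left(\frac{\sin(x/A)}{x/A}\right)^A,\qquad\psi(0):=1.
$$
We have $\psi(x)=\EE\cos(\xi x)$, where $\xi-2$ is the average of $A$ independent uniform variables on $[-1,1]$. In particular $\xi\in[1,3]$, and
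\begin{equation}\label{eq:psi}
|\psi(x)|\le1,\qquad1-\psi(x)\le5x^2,\qquad|\psi(x)|\le(A/|x|)^A.
\end{equation}
The next lemma says that $\psi(S/\ell)$ is nearly $1$ when $\rho\ll\ell$, and is nearly invisible to $P_m$ when $\rho\gg\ell$.

\begin{lemma}\label{lem:bump}
Let $\ell\ge2$ and $F=\psi(S/\ell)$. For every $m\in(-1,1)^k$ we have $|\EE_mF|\le1$, $D_m(F)\le1$, and
$$
1-\EE_mF\le5(\rho/\ell)^2,\qquad|\EE_mF|+D_m(F)\le(100A\,\ell/\rho)^A.
$$
\end{lemma}

\begin{proof}
The first three bounds follow from \eqref{eq:bessel} and \eqref{eq:psi}. For the last, put $\lambda:=\rho/\ell$. We may assume that $\lambda\ge4$, since otherwise the right-hand side exceeds $2$.

Suppose first that $\sigma^2\ge\lambda\ell^2$. Let $t\in[1/\ell,3/\ell]$. Then $t<\pi/2$, so $\sin^2t\ge(2t/\pi)^2\ge\frac2{5\ell^2}$. Writing $\iota=\sqrt{-1}$, we have
$$
|\EE_me^{\iota ty_j}|^2=1-(1-m_j^2)\sin^2t,\qquad
\COV_m(e^{\iota tS},y_i)=\iota(1-m_i^2)\sin t\prod_{j\ne i}\EE_me^{\iota ty_j}.
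$$
With $u:=\sigma/\ell\ge\sqrt\lambda$, it follows that
$$
|\EE_m\cos(tS)|\le e^{-u^2/5},\qquad D_m(\cos(tS))\le\sigma t\,e^{1/2}e^{-u^2/5}\le5ue^{-u^2/5}.
$$
Averaging over $t=\xi/\ell$ gives
$$
|\EE_mF|+D_m(F)\le(1+5u)e^{-u^2/5}\le8e^{-u^2/10}\le8e^{-\lambda/10}.
$$

Suppose next that $\sigma^2<\lambda\ell^2=\rho^2/\lambda$. Then $(\EE_mS)^2\ge3\rho^2/4$, so $|S|\le\rho/2$ implies $|S-\EE_mS|\ge\rho/3$. Bernstein's inequality states that
$$
P_m(|S-\EE_mS|\ge t)\le2\exp\Bigl(-\frac{t^2}{2\sigma^2+4t/3}\Bigr).
$$
For $t=\rho/3$ the denominator is at most $3\rho^2/\lambda$, because $\rho\ge\lambda$. Thus $P_m(|S|\le\rho/2)\le2e^{-\lambda/27}$. By \eqref{eq:bessel} and \eqref{eq:psi},
$$
|\EE_mF|+D_m(F)\le2(\EE_mF^2)^{1/2}\le3e^{-\lambda/54}+2(2A/\lambda)^A.
$$

Finally, $e^{-x}\le(A/x)^A$ for all $x>0$. In both cases we get the bound $10(54A/\lambda)^A$, which is at most $(100A/\lambda)^A$.
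\end{proof}

\subsection{A single block}
Define scales, amplitudes and functions by
$$
\ell_j:=2B^{r-j},\qquad c_j:=G^{j-r},\qquad f_0:=1,\qquad f_j:=\psi(S/\ell_j)\quad(1\le j\le r).
$$
Put
$$
f:=\sum_{j=0}^rc_jf_j,\qquad\chi:=\sum_{j=1}^rc_{j-1}c_jf_j,\qquad g_\theta:=1+\theta f+\theta^2\chi,
$$
where $\theta$ ranges over $\Theta:=[-0.01,0.01]$. Since $|f|\le2$ and $|\chi|\le1$, we have
\begin{equation}\label{eq:g}
0.97\le g_\theta\le1.03.
\end{equation}
For $m\in(-1,1)^k$, define
$$
Z_m(\theta):=\EE_mg_\theta,\qquad dQ_{m,\theta}:=\frac{g_\theta}{Z_m(\theta)}dP_m,\qquad I_m(\theta):=-(\log Z_m)''(\theta).
$$
Let $J=J(m)$ be the largest $j\in\{1,\dots,r\}$ with $\rho\le\ell_j/100$, and let $J=0$ if there is no such $j$.

The following proposition is the heart of the construction. It bounds the sensitivity of the mean of $Q_{m,\theta}$ to $\theta$ by the curvature $I_m$, uniformly in $m$ and in the number of scales $r$.

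\begin{proposition}\label{prop:block}
For all $m\in(-1,1)^k$, $\theta\in\Theta$ and $v\in\RR^k$,
\begin{equation}\label{eq:I}
\tfrac12c_J^2\le I_m(\theta)\le2G^2c_J^2
\end{equation}
and
\begin{equation}\label{eq:sens}
\left(\frac{d}{d\theta}\int\langle v,y\rangle\,dQ_{m,\theta}(y)\right)^2\le18G^2\,I_m(\theta)\,|v|_m^2.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bump}, $|1-\EE_mf_J|\le5\cdot10^{-4}$. If $j=J+1+q\le r$ with $q\ge1$, then $\rho>\ell_{J+1}/100=B^q\ell_j/100$, and the same lemma gives
\begin{equation}\label{eq:fine}
|\EE_mf_j|+D_m(f_j)\le\Bigl(\frac{10^4A}{B^q}\Bigr)^A\le\Bigl(\frac{10^4A}{B}\Bigr)^{qA}\le G^{-4q}.
\end{equation}
Let $z:=G\,\EE_mf_{J+1}$ if $J<r$, and $z:=0$ if $J=r$. Thus $|z|\le G$. Write
\begin{equation}\label{eq:FX}
\bar f:=\EE_mf=c_J(1+z+e_1),\qquad\bar\chi:=\EE_m\chi=c_J^2(z+e_2).
\end{equation}
In each expression, $z$ is exactly the contribution of the index $J+1$. We estimate the indices $j\le J$ by geometric series, and the indices $j\ge J+2$ by \eqref{eq:fine}. Since $G\ge2^{10}$, this gives
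$$
|e_1|\le5\cdot10^{-4}+\frac2G+\sum_{q\ge1}G^{q+1-4q}\le0.01,\qquad
|e_2|\le\frac2G+\sum_{q\ge1}G^{2q+1-4q}\le0.01.
$$

Since $Z_m(\theta)=1+\theta\bar f+\theta^2\bar\chi$, differentiation yields
$$
Z_m(\theta)^2I_m(\theta)=\bar f^2-2\bar\chi+2\theta\bar f\bar\chi+2\theta^2\bar\chi^2.
$$
The function $\chi$ was chosen to cancel the cross term in $\bar f^2$:
$$
\bar f^2-2\bar\chi=c_J^2\bigl(1+z^2+2e_1(1+z)+e_1^2-2e_2\bigr).
$$
This lies between $0.9$ and $1.1$ times $c_J^2(1+z^2)$. The remaining terms satisfy
$$
|2\theta\bar f\bar\chi+2\theta^2\bar\chi^2|\le0.05|\bar\chi|\le0.05\,c_J^2(1+z^2).
$$
Together with \eqref{eq:g} and $|z|\le G$, this proves \eqref{eq:I}.

Next, both $D_m(f)$ and $D_m(\chi)$ are at most
$$
\sum_{j=1}^rc_jD_m(f_j)\le\sum_{j\le\min(J+1,r)}c_j+c_J\sum_{q\ge1}G^{q+1-4q}\le2Gc_J.
$$
By \eqref{eq:bessel}, the numbers $b_1:=\COV_m(f,\langle v,y\rangle)$ and $b_2:=\COV_m(\chi,\langle v,y\rangle)$ are therefore at most $2Gc_J|v|_m$ in absolute value. Now
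$$
\int\langle v,y\rangle\,dQ_{m,\theta}(y)=\langle v,m\rangle+\frac{\theta b_1+\theta^2b_2}{Z_m(\theta)}.
$$
Since $|\theta|\le0.01$, $Z_m\ge0.97$ and $|Z_m'|\le2.02$, the derivative of this expression is at most $3Gc_J|v|_m$ in absolute value. Squaring and using the lower bound in \eqref{eq:I} proves \eqref{eq:sens}.
\end{proof}

\subsection{Joining the blocks}
Let $n=Nk$, and write $x\in\DC$ as $(x^1,\dots,x^N)$ with $x^b\in\{-1,1\}^k$. Let $\kappa:=N\,\EE_0f$, where $\EE_0$ refers to the uniform measure $P_0$. Define the probability measure $\nu$ by
\begin{equation}\label{eq:nu}
\nu(\{x\})\propto\int_\Theta e^{-\kappa\theta}\prod_{b=1}^Ng_\theta(x^b)\,d\theta.
\end{equation}
By \eqref{eq:g}, flipping one coordinate multiplies this weight by at most $1.03/0.97<1.1$.

Given $w\in\RR^n$, put $m_i=\tanh w_i$ and split $m$ into blocks $m^b$. A sample from $\tau_w\nu$ can be produced in two steps. First draw $\theta\in\Theta$ with density proportional to $e^{-U(\theta)}$, where
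\begin{equation}\label{eq:U}
U(\theta):=\kappa\theta-\sum_b\log Z_{m^b}(\theta),\qquad U''=\sum_bI_{m^b}>0.
\end{equation}
Then draw the blocks $x^b\sim Q_{m^b,\theta}$ independently.

\begin{lemma}\label{lem:cov}
The measure $\nu$ satisfies \eqref{eq:slc2} with $\beta=40G^2$.
\end{lemma}

\begin{proof}
Fix $w,v\in\RR^n$ and let $x\sim\tau_w\nu$. Put $V:=\sum_i(1-m_i^2)v_i^2=\sum_b|v^b|_{m^b}^2$. By \eqref{eq:g}, the density of $Q_{m^b,\theta}$ with respect to $P_{m^b}$ lies in $[1/2,2]$. Hence
\begin{equation}\label{eq:given}
\Var[\langle v,x\rangle\,|\,\theta]\le2V,\qquad\Var[x_i]\ge\EE\,\Var[x_i\,|\,\theta]\ge\tfrac12(1-m_i^2).
\end{equation}
Let $H_b(\theta):=\EE[\langle v^b,x^b\rangle\,|\,\theta]$. We use the Brascamp--Lieb inequality \cite{BL}: if $\theta$ has density proportional to $e^{-U}$ on an interval and $U''>0$, then $\Var[H(\theta)]\le\EE[H'(\theta)^2/U''(\theta)]$ for every smooth $H$. Combining it with the Cauchy--Schwarz inequality and \eqref{eq:sens} gives
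$$
\Var\Bigl[\sum_bH_b(\theta)\Bigr]\le\EE\,\frac{(\sum_bH_b')^2}{\sum_bI_{m^b}}\le\EE\sum_b\frac{(H_b')^2}{I_{m^b}}\le18G^2V.
$$
By the law of total variance and \eqref{eq:given},
$$
\Var[\langle v,x\rangle]\le(18G^2+2)V\le40G^2\sum_iv_i^2\Var[x_i].\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:var}
The function $\varphi(x):=\#\{b:S(x^b)=0\}$ is $1$-Lipschitz, and $\Var_\nu[\varphi]\ge10^{-6}N^2/k$.
\end{lemma}

\begin{proof}
Flipping one coordinate changes $\varphi$ by at most $1$, which gives the first claim.

Take $w=0$, so that every $m^b$ is $0$. Then $\rho=\sqrt k>\ell_1$, so $J=0$. By \eqref{eq:I} and \eqref{eq:U},
$$
0<U''\le2NG^2c_0^2=2.
$$
The choice of $\kappa$ gives $U'(0)=0$. Thus $0\le U(\theta)-U(0)\le10^{-4}$ on $\Theta$, and the density of $\theta$ is at least half the uniform density. In particular, $\Var[\theta]\ge10^{-4}/6$.

Since $k$ is even, $p:=P_0(S=0)\ge1/\sqrt{2k}$. On $\{S=0\}$ every $f_j$ equals $1$, so $f$ and $\chi$ take constant values $f_*\in[1,2]$ and $\chi_*\in[0,1]$ there. Hence
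$$
\EE[\varphi\,|\,\theta]=Np\,R(\theta),\qquad R(\theta):=\frac{1+\theta f_*+\theta^2\chi_*}{Z_0(\theta)}.
$$
By \eqref{eq:FX} we have $|\EE_0f|\le2Gc_0\le2/G$, and so $|Z_0'|\le0.03$ on $\Theta$. It follows that
$$
(\log R)'\ge\frac{0.98}{1.03}-\frac{0.03}{0.97}\ge0.9.
$$
As $R\ge0.9$, we get $R'\ge1/2$ on $\Theta$. Therefore $\Var[R(\theta)]\ge\Var[\theta]/4$, and
$$
\Var_\nu[\varphi]\ge N^2p^2\,\Var[R(\theta)]\ge\frac{N^2}{2k}\cdot\frac{10^{-4}}{24}\ge10^{-6}\frac{N^2}{k}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\beta_0:=40\cdot4^{10}$. For $\beta\ge\beta_0$, take $A:=\lfloor\log_4(\beta/40)\rfloor$, so that $A\ge10$ and $40G^2\le\beta$. Set
$$
\gamma:=\frac{\log B}{\log G}=\frac{\log_2(2\cdot10^5A)}{A}=O\Bigl(\frac{\log\log\beta}{\log\beta}\Bigr).
$$
The construction with $r$ scales has dimension $n_r:=Nk=4G^{2r-2}B^{2r}$. Given a large $n$, choose $r$ with $n_r\le n<n_{r+1}=(GB)^2n_r$. Take the product of the measure \eqref{eq:nu} with the uniform measure on the remaining $n-n_r$ coordinates. By Lemma \ref{lem:cov}, this product satisfies \eqref{eq:slc2}. The bound on the ratio of neighboring weights is also preserved.

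For large $n$ we have $G^{2r}\le n_r\le n$, and so $k=4(G^{2r})^\gamma\le4n^\gamma$. Lemma \ref{lem:var} now gives
$$
\Var_\nu[\varphi]\ge10^{-6}\,\frac{n_r^2}{k^3}\ge\frac{10^{-6}}{64(GB)^4}\,n^{2-3\gamma}.
$$
This is at least $n^{2-4\gamma}$ once $n$ is large enough in terms of $\beta$.
\end{proof}

\end{document}
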